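\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\title{On the exact order of decay of the characteristic function of the quicksort distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the characteristic function of the quicksort distribution is $O(|t|^{1/2+\eps}e^{-\eta_*|t|})$ for every $\eps>0$, where neither the rate $\eta_*$ nor the power $1/2$ can be improved. We give explicit bounds for $\eta_*$ and find how fast the mean square of the density grows near the edge of the strip $|\Im z|<\eta_*$.
\end{abstract}

\section{Introduction}

Denote by $X_n$ the number of comparisons that Quicksort makes on a uniformly random permutation of $n$ keys. By results of \citet{reg} and \citet{ros}, the variables $(X_n-\E X_n)/n$ converge in distribution to a random variable $Y$. We study the size of
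\[
f(t)=\E e^{itY}
\]
for large real $t$.

\citet{tan} showed that $Y$ has a density $p$, and \citet{fj} that $f$ decays faster than every power of $t$. \citet{zac} proved that
\[
f(t)=O(e^{-\eta|t|})
\]
for some unspecified $\eta>0$. We know of no published improvement of this bound. The work of \citet{jan} and \citet{fh} concerns the tails of $Y$ and of $p$. Non-rigorous calculations of \citet{ks} give $\E e^{-uY}\sim C\sqrt u\exp(\kappa u\log u+bu)$ as $u\to+\infty$, with $\kappa=2-1/\log2$. A formal substitution $u=-it$ would lead to $|f(t)|\asymp\sqrt t\,e^{-\pi\kappa t/2}$.

Our main result gives matching upper and lower bounds at the critical exponential rate.

\begin{thm}\label{main}
There is a constant $\eta_*$, satisfying
\[
\frac18<\eta_*<\pi\Bigl(1-\frac1{2\log 2}\Bigr)=0.8754\ldots,
\]
with the following properties.

(i) For every $\eps>0$, as $|t|\to\infty$,
\[
f(t)=O\bigl(|t|^{1/2+\eps}e^{-\eta_*|t|}\bigr).
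\]

(ii) There are $\beta,c>0$ and a sequence $t_n\sim\beta2^n$ such that
\[
|f(t_n)|\ge c\sqrt{\frac{t_n}{\log\log t_n}}\;e^{-\eta_*t_n}.
\]
In particular, $\max_{T\le t\le3T}|f(t)|e^{\eta_*t}=T^{1/2+o(1)}$ as $T\to\infty$.
\end{thm}

\begin{cor}\label{dens}
The density $p$ is analytic in the strip $|\Im z|<\eta_*$, and as $|y|\uparrow\eta_*$,
\[
\int_{-\infty}^\infty|p(x+iy)|^2\,dx=(\eta_*-|y|)^{-3/2+o(1)}.
\]
\end{cor}

Thus the estimate of Zacharovas holds if and only if $\eta<\eta_*$. The formal substitution gives the right power but the wrong rate, and we shall see at the end that the power $1/2$ is attained only on a sparse set. We do not obtain a closed form for $\eta_*$, and we do not decide whether $\eps$ can be dropped from (i).

The proof starts from the Laplace transform used by \citet{zac}. We magnify it near the critical line $\Re s=-\eta_*$ and show that it is close to an exponential function wherever it is large. The places where it is large are the near-maxima of a function of Weierstrass type. To count them we adapt an idea of \citet{gs}, who proved that optimizing measures of analytic functions over analytic expanding circle maps have zero entropy except in a trivial case.

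\section{Proofs}

Put $g(t)=f(t)e^{2it\log t}$ and
\[
\psi(s)=\int_0^\infty g(t)e^{-st}\,dt .
\]
We use three facts from \citet[(1), (2), Lemma 3 and Proposition 5]{zac}. First, $\psi$ extends to an entire function with
\begin{equation}\label{ode}
-\psi'(s)=\psi(s-i)^2 .
\end{equation}
Second, for every fixed $B$,
\begin{equation}\label{low}
\psi(s)=O(1/|s|)\quad\text{if }\Re s\ge1,\text{ or if }\Re s\ge-B\text{ and }\Im s<0 .
\end{equation}
Third,
\begin{equation}\label{der}
|\psi^{(n)}(s)|\le n!\max_{r\in\{0,\dots,n\}}|\psi(s-ir)|^{n+1}.
\end{equation}
This last inequality follows from \eqref{ode} by induction, so it holds in the whole plane.

We also need a classical Phragm\'en--Lindel\"of theorem \citep[Chapter 6]{boas}. Let $G\not\equiv0$ be analytic in $\Re w>0$ with $|G(w)|\le Ce^{C|w|}$, and let its boundary values on $i\mathbb R\setminus\{0\}$ be at most $A$ in modulus. Then
\begin{equation}\label{PL}
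\alpha=\limsup_{x\to+\infty}\frac{\log|G(x)|}{x}\ \text{ is finite, and }\ |G(w)|\le Ae^{\alpha\Re w}.
\end{equation}

The letters $c,C$ denote positive constants that may change from line to line. Define
\[
M(\sigma)=\sup_{\Re s\ge\sigma}|\psi(s)|,\qquad \eta_*=\sup\{\eta:M(-\eta)<\infty\}.
\]

\begin{lem}\label{crit}
We have $1/8<\eta_*<\infty$, and $1\le(\sigma+\eta_*)M(\sigma)\le4$ for all $\sigma>-\eta_*$.
\end{lem}

\begin{proof}
By \eqref{der} and Taylor's formula, $M(\sigma-r)<\infty$ for $r<1/M(\sigma)$. Hence $\sigma+\eta_*\ge1/M(\sigma)$.

Conversely, let $M(\sigma-r)<\infty$. Cauchy's inequality and \eqref{ode} give $M(\sigma')^2\le M(\sigma'-\rho)/\rho$. Using this with $\rho=r/2,r/4,\dots$ in turn, we get
\[
M(\sigma)\le M(\sigma-r)^{2^{-n}}\prod_{k=1}^n(2^k/r)^{2^{-k}}\longrightarrow 4/r .
\]
So $\eta_*$ is finite and $(\sigma+\eta_*)M(\sigma)\le4$.

It is known that $\E Y^2=7-2\pi^2/3$ and $\E Y^4=0.7379\ldots$ \citep{hen,cra}. The difference $Z$ of two independent copies of $Y$ therefore has $\E Z^2=0.8405\ldots$ and $\E Z^4<2.56$. Two applications of the Cauchy--Schwarz inequality give
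\[
4M(2)^2\le\int_0^\infty2e^{-2t}|f(t)|^2dt=\E\frac4{4+Z^2}\le1-\frac{(\E Z^2)^2}{4\E Z^2+\E Z^4}<0.881 .
\]
Hence $\eta_*\ge1/M(2)-2>0.13$.
\end{proof}

From now on we write $z=x+iy$ and $\Psi(z)=\psi(z-\eta_*)$. In the half-plane $x>0$ this function is unbounded and satisfies $|\Psi(z)|\le4/x$. By \eqref{ode} and \eqref{low},
\begin{equation}\label{int}
\Psi(z+i)=\int_0^\infty\Psi(z+u)^2\,du .
\end{equation}

\begin{lem}\label{tail}
For every $\delta>0$ we have $\Psi(z)=O(1/|z|)$ in $x\ge\delta$. Moreover, $\Psi(1+iy)\sim1/(iy)$ as $y\to+\infty$.
\end{lem}

\begin{proof}
Let $X=\eta_*+1$. By \eqref{low} it suffices to bound $S(y)=\max_{\delta\le x\le X}|\Psi(x+iy)|$ as $y\to+\infty$. The translates $\Psi(\cdot+iy)$ are locally bounded in $x>0$ and tend to zero in $x>X$. So $S(y)\to0$ by Vitali's theorem. For large $y$, \eqref{int} now gives
\[
S(y+1)\le XS(y)^2+C/y\le S(y)/2+C/y,
\]
whence $S(y)=O(1/y)$. Then $\Psi(1+iy)=\psi(1+iy)+O(y^{-2})$ by \eqref{int}. Finally, $s\psi(s)=1+\int_0^\infty g'(t)e^{-st}dt$ tends to $1$ on $\Re s=1$ by the Riemann--Lebesgue lemma.
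\end{proof}

\begin{lem}\label{left}
For fixed $B$ we have $|\Psi(z)|\le\exp(C2^y)$ when $-B\le x\le1$ and $y\ge0$. For $y\ge1$ and $x\ge-1/2$,
\[
|\Psi(z)|\le C2^y\exp\bigl(C2^y\max(-x,0)\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{int}, $S(y)=\max_{-B\le x\le1}|\Psi(x+iy)|$ satisfies $S(y+1)\le(B+1)S(y)^2+4$. This gives the first bound.

The second bound follows from $|\Psi|\le4/x$ when $x\ge2^{-y}$. Now take the left half of the unit disc centred at $z_0=2^{-y}+iy$. We have $|\Psi|\le4\cdot2^y$ on its diameter and $|\Psi|\le\exp(C2^y)$ on its arc. The harmonic measure of the arc at $z_0-d$ is $O(d)$. So the two-constants theorem gives $|\Psi(z_0-d)|\le4\cdot2^y\exp(C2^yd)$ for $0\le d\le1$.
\end{proof}

To the right of the critical line, $\Psi$ decays on the same scale $2^{-y}$. We prove this with a sliding barrier, a device familiar from elliptic equations.

\begin{prop}\label{right}
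For $x\ge0$ and $y\ge1$,
\[
|\Psi(z)|\le C2^y\exp(-c2^yx)+Cy^{-2/3}.
\]
\end{prop}

\begin{proof}
Let $\Lambda$ be a large constant and $\tau=\Lambda^3$. The $O$-constants in this proof are absolute. By Lemma \ref{tail} we can fix a large $y_1$ such that
\begin{equation}\label{y1}
|\Psi(x+iy)|<\tfrac12y^{-2/3}\qquad(x\ge1/\tau,\ y\ge y_1).
\end{equation}
Put $T=\tau2^{y-y_1}$ and $w=T\xi$. On $\Omega=\{(\xi,y):y\ge y_1,\ 3/T\le\xi\le1\}$ define
\[
Q(\xi,y)=4T\exp\bigl(-w+\Lambda(8-w^2)/T\bigr),\qquad P=Q+y^{-2/3}.
\]
We claim that for every $a\in(0,1]$,
\begin{equation}\label{bar}
|\Psi(a+\xi+iy)|\le P(\xi,y)\quad\text{on }\Omega .
\end{equation}
The proposition follows by letting $a\to0$ and using Lemmas \ref{tail} and \ref{left} outside $\Omega$.

The set of $a\in(0,1]$ satisfying \eqref{bar} is closed in $(0,1]$ and contains $1$. By Lemma \ref{tail}, the inequality is strict for large $y$, locally uniformly in $a>0$. So the set is also open, provided that \eqref{bar} excludes equality at every point. Suppose that \eqref{bar} holds, with equality at $(\xi,y)$. By \eqref{y1} we have $y>y_1+1$ and $\xi<1$.

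\emph{Case $w\ge13$.} Let $Q_-=Q(\xi,y-1)$ and $d=(y-1)^{-2/3}$. Then $Q_-^2=TQe^{24\Lambda/T}$. On $[\xi,1]$ the logarithmic derivative of $Q(\cdot,y-1)$ is at most $-T(1+2\Lambda\xi)/2$. Therefore
\begin{align*}
\int_\xi^1P(\xi',y-1)^2d\xi'&\le\frac{Q_-^2}{T(1+2\Lambda\xi)}+\frac{4dQ_-}T+d^2\\
&\le Qe^{24\Lambda/T}\Bigl(\frac1{1+26\Lambda/T}+\frac4T\Bigr)+2d^2<Q+\tfrac12y^{-2/3}.
\end{align*}
By \eqref{int} and \eqref{y1} this contradicts equality.

\emph{Case $3<w<13$.} The Laplacian of $\log Q$ is $-2\Lambda T+O(1)$. That of $\log(1+y^{-2/3}/Q)$ is $O(T)$, because $1/Q=O(1/T)$ and each differentiation costs a factor $O(T)$. So $\log|\Psi|-\log P$ has positive Laplacian at an interior maximum, which is impossible.

\emph{Case $w=3$.} Let $z=a+\xi+iy$ and $\chi(u)=\Psi(z+i+u)e^{2Tu}$ for $|u|\le1/T$. At the point $(\xi+\Re u,y+1+\Im u)$ the variable $w$ equals $6+2T\Re u+O(1/T)\ge4-O(1/T)$. So this point lies in $\Omega$, and \eqref{bar} bounds $|\chi|$ by a number
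\[
A=8T\exp\bigl(-6-4\Lambda/T+O(1/T)\bigr).
\]
The Schwarz--Pick lemma gives $|\chi'(0)|\le T(A^2-|\chi(0)|^2)/A\le2T(A-|\chi(0)|)$. Thus
\[
|\Psi(z)|^2=|\chi'(0)-2T\chi(0)|\le2TA<16T^2e^{-6-2\Lambda/T}=Q^2,
\]
again a contradiction.
\end{proof}

We now magnify $\Psi$ at height $n+y$. For $n\ge3$ and $y\in[-1,2]$ let
\[
\varphi_n(w)=\varphi_{n,y}(w)=2^{-n}\Psi\bigl(2^{-n}w+i(n+y)\bigr).
\]
Equation \eqref{int} becomes
\begin{equation}\label{rec}
\varphi_{n+1}(w)=\frac12\int_{w/2}^\infty\varphi_n(v)^2\,dv .
\end{equation}
By Lemma \ref{left} and Proposition \ref{right}, there are fixed constants $0<c_0<1<C_0$ such that, for $|\Im w|\le2^n$,
\begin{equation}\label{apr}
|\varphi_n(w)|\le\begin{cases}C_0e^{-c_0\Re w}+C_02^{-n}n^{-2/3},&\Re w\ge0,\\ C_0e^{C_0|\Re w|},&-2^{n-1}\le\Re w\le0.\end{cases}
\end{equation}
Lemma \ref{tail} gives
\begin{equation}\label{far}
\varphi_n(w)=O\Bigl(\frac1{w+n2^n}\Bigr)\quad(w\ge2^n),\qquad\varphi_n(2^n)\sim\gamma_n:=\frac1{in2^n}.
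\end{equation}

Let $n_j\to\infty$ and $y_j\in[-1,2]$. By \eqref{apr}, along a subsequence the functions $\varphi_{n_j+k,y_j}$ converge for every $k\in\mathbb Z$ to entire functions $\Phi_k$. The convergence is locally uniform in the plane, and uniform on $[0,\infty)$ with all derivatives. We call $(\Phi_k)$ a \emph{limit sequence}. It satisfies \eqref{rec}, and it satisfies \eqref{apr} in the whole plane without the term containing $n$. Consequently,
\begin{equation}\label{expo}
\Phi_0=4\beta\lambda e^{-\beta w}\not\equiv0\quad\Longrightarrow\quad\beta\in[c_0,C_0]\text{ and }|\lambda|\le1.
\end{equation}
Indeed, $\beta$ is real because $\Phi_0$ is bounded on $i\mathbb R$, and $\Phi_k=4\beta\lambda^{2^k}e^{-\beta w}$ for $k\ge0$.

Write $\|\cdot\|$ for the supremum norm on $[0,\infty)$. From \eqref{rec}--\eqref{far} we get $\|\varphi_{n+1}\|\le C\|\varphi_n\|^{3/2}+C2^{-n}$. Fix $b_*\in(0,c_0/2)$ with $C\sqrt{b_*}\le1/4$, and define the compact sets
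\[
K_n=\{y\in[-1,2]:\|\varphi_{n,y}\|\ge b_*\}.
\]

\begin{lem}\label{sets}
The sets $K_n$ decrease from some index $n_0$ on, and $K=\bigcap_{n\ge n_0}K_n$ meets $[0,1]$. If $y\notin K_j$ and $j\ge n_0$, then $|\Psi(x+i(n+y))|\le C2^j$ for all $x\ge0$ and $n\ge3$.
\end{lem}

\begin{proof}
If $y\notin K_n$, then $\|\varphi_{n+1}\|\le\|\varphi_n\|/4+C2^{-n}$, which is less than $b_*$ for large $n$. So the sets decrease, and $y\notin K_j$ implies $2^n\|\varphi_n\|\le C2^j$ for $n\ge j$. For $n<j$ the same bound follows from \eqref{apr}. If some $K_j$ with $j\ge n_0$ missed $[0,1]$, then $\Psi$ would be bounded in $x\ge0$, contrary to Lemma \ref{crit}.
\end{proof}

\begin{lem}\label{rigid}
For every $y\in K$, some subsequence of $(\varphi_{n,y})$ converges to a nonzero function $4\beta\lambda e^{-\beta w}$.
\end{lem}

\begin{proof}
Take a limit sequence with all $y_j=y$. No $\Phi_k$ vanishes identically, so \eqref{PL} gives numbers $\alpha_k\le-c_0$ with $|\Phi_k(w)|\le C_0e^{\alpha_k\Re w}$ for $\Re w\ge0$. Equation \eqref{rec} yields $\alpha_{k+1}\le\alpha_k$. Its derivative, together with Cauchy's inequality, yields $\alpha_k\le\alpha_{k+1}$. Denote the common value by $-\beta$.

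The functions $\chi_k(w)=\Phi_k(w)e^{\beta w}/(4\beta)$ are uniformly bounded in $\Re w\ge0$, and
\begin{equation}\label{chi}
\chi_{k+1}(w)=\int_0^\infty\chi_k\Bigl(\frac{w+v}2\Bigr)^2\beta e^{-\beta v}\,dv .
\end{equation}
Hence $S_k(x)=2\sup_{v\ge0}|\chi_k(x+v)|e^{-\beta v/2}$ satisfies $S_{k+1}(2x)\le S_k(x)^2$.

By the definition of $\beta$ there are $x_j\to\infty$ with $\log|\chi_0(x_j)|=o(x_j)$. Passing to a subsequence, choose integers $m_j$ with $2^{-m_j}x_j\to x_*\in[1,2]$. For fixed $k$ and large $j$,
\[
S_{k-m_j}(2^{k-m_j}x_j)\ge|\chi_0(x_j)|^{2^{k-m_j}}\longrightarrow1 .
\]
Replace $(\Phi_k)$ by a subsequential limit of the shifted sequences $(\Phi_{k-m_j})$, keeping the same $\beta$. By a diagonal argument this is still a limit sequence at $y$. The new $\chi_k$ are uniformly bounded and satisfy \eqref{chi}, and now $S_k(2^kx_*)\ge1$ for all $k$.

The functions $\theta_k(u)=\chi_k(2^ku)$ are uniformly bounded in $\Re u>0$. So their derivatives are bounded on $[1,\infty)$, which gives $|\theta_k(x_*)|\ge1/2-O(2^{-k})$. Differentiating \eqref{chi}, we find
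\begin{equation}\label{theta}
\theta_k^2=\theta_{k+1}-\frac{\theta_{k+1}'}{2^{k+1}\beta}.
\end{equation}
If $\theta_{k_j}\to\theta$ with $k_j\to\infty$, then $\theta_{k_j+l}\to\theta^{2^l}$ for each $l\ge0$. This forces $|\theta|\le1$ and $|\theta(x_*)|=1$, so $\theta$ is constant. Thus $|\theta_k|\to1$ locally uniformly.

Let $D_k$ be the maximum of $|\theta_k'|$ on the disc $|u-2|\le1-2^{1-k}/\beta$. Differentiating \eqref{theta} and applying Cauchy's inequality with radius $2^{-k}/\beta$, we get $1.8D_k\le1.5D_{k+1}$ for large $k$. Since $(D_k)$ is bounded, $D_k=0$ for large $k$. For such $k$ the function $\chi_k$ is a nonzero constant.
\end{proof}

We next show that $\varphi_n$ stays close to an exponential as long as $y\in K_n$, and we find the leading correction. Whenever $\varphi_n(0)\varphi_n'(0)\ne0$, define locally analytic functions $\beta_n,\lambda_n,u_n$ of $y$ by
\[
\varphi_n(0)=4\beta_n\lambda_n=e^{u_n},\qquad\varphi_n'(0)=-4\beta_n^2\lambda_n .
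\]
Primes on $\beta_n$ and $u_n$ denote derivatives in $y$. From $\partial_y\varphi_n=i2^n\partial_w\varphi_n$ and $-\varphi_n'(0)=\varphi_{n-1}(0)^2/4$ we obtain, for suitable branches of the logarithms,
\begin{equation}\label{ids}
u_n'=-i2^n\beta_n,\qquad u_n=2u_{n-1}-\log(4\beta_n),\qquad\lambda_n=\lambda_{n-1}^2\beta_{n-1}^2/\beta_n^2 .
\end{equation}
Put $q_k=\prod_{j=1}^k(1-2^{-j})^{-1}$. These numbers increase to a limit $q_\infty<4$.

\begin{prop}\label{lin}
For large $n$, the functions $\beta_n$ and $\lambda_n$ are defined on $K_n$. Uniformly on $K_n$,
\begin{gather}
\operatorname{dist}(\beta_n,[c_0,C_0])=o(1),\qquad c\le|\lambda_n|\le1+o(1),\label{La}\\
\beta_n''=\frac{2^n\beta_n^2}{4in}\Bigl(\sum_{0\le k\le n/2}\frac{q_k}{2^k\lambda_{n-k}}+o(1)\Bigr),\label{Lb}\\
\beta_n'-\beta_{n-1}'=O(1/n),\quad\beta_n'=O(\log n),\quad\beta_n-\beta_{n-1}=O(2^{-n}\log n).\label{Lc}
\end{gather}
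\end{prop}

\begin{proof}
Let
\[
E_n=4\beta_n\lambda_ne^{-\beta_nw},\quad\rho_n=\varphi_n-E_n,\quad\zeta_{n,j}=(\partial_w+\beta_n)^j\varphi_n,\quad e_n=\|\zeta_{n,2}\|.
\]
The derivative of $e^{\beta_nw}\varphi_n$ vanishes at $w=0$, so
\begin{equation}\label{zb}
\beta_n'=-i2^n\zeta_{n,2}(0)/\varphi_n(0),\qquad\beta_n''=4^n\zeta_{n,3}(0)/\varphi_n(0).
\end{equation}

Call $(n,y)$ \emph{$\delta$-regular} if $n>1/\delta$, the numbers $\beta_n,\lambda_n$ are defined, $\Re\beta_n>c_0/2$, $|\beta_n|<2C_0$ and $e_n<\delta$. This is an open condition on $y$. Since
\[
\rho_n(w)=\int_0^w(w-v)e^{-\beta_n(w-v)}\zeta_{n,2}(v)\,dv,
\]
it implies that $\rho_n,\rho_n',\rho_n''$ are $O(e_n)$ on $[0,\infty)$. Hence, as $\delta\to0$, every limit of $\varphi_{n,y}$ along $\delta$-regular pairs with $y\in K_n$ is an exponential of norm at least $b_*$. By \eqref{expo}, such pairs satisfy \eqref{La}, with errors that tend to zero with $\delta$.

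\emph{One step.} Take such a pair with $\delta$ small. By \eqref{rec},
\begin{equation}\label{step}
\varphi_{n+1}=\lambda_nE_n+\cL_n\rho_n+r_n,
\end{equation}
where
\[
\cL_n\rho(w)=\int_{w/2}^\infty E_n(v)\rho(v)\,dv,\qquad r_n(w)=\frac12\int_{w/2}^\infty\rho_n(v)^2dv .
\]
By \eqref{apr}, $|\rho_n(v)|\le C\min(e_n,e^{-c_0v/2})+C2^{-n}n^{-2/3}$. So the range $v\le2^n$ contributes $O(e_n^{3/2})+o(\gamma_n)$ to $r_n$. In the range $v\ge2^n$ the function $E_n$ is negligible, and we use \eqref{rec} and \eqref{far}. This gives
\begin{equation}\label{rn}
\begin{gathered}
\|r_n\|=O(e_n^{3/2}+|\gamma_n|),\\
r_n=(1+o(1))\gamma_{n+1}+O(e_n^{3/2})\quad\text{on }[0,2^{n+1}].
\end{gathered}
\end{equation}
The first three derivatives of $r_n$ are $O(e_n^2)$. Thus $\varphi_{n+1}-\lambda_nE_n$ and its first three derivatives are $O(e_n+|\gamma_n|)$, and so is $\beta_{n+1}-\beta_n$.

Integration by parts gives $(\partial_w+\beta_n)\cL_n=\frac12\cL_n(\partial_w+\beta_n)$. Apply $(\partial_w+\beta_n)^j$ to \eqref{step}, and then replace $\beta_n$ by $\beta_{n+1}$ on the left. For $j=2,3$ we get
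\begin{equation}\label{zrec}
\zeta_{n+1,j}=2^{-j}\cL_n\zeta_{n,j}+\beta_n^jr_n+O(e_n^2+|\gamma_n|^2).
\end{equation}
In particular, $(n+1,y)$ is $C\delta$-regular.

\emph{Several steps.} We have
\[
\cL_ne^{-av}=\frac{4\beta_n\lambda_n}{a+\beta_n}e^{-(a+\beta_n)w/2}.
\]
Fix $k$ and suppose $y\in K_{n+k}$. Iterate this formula, starting from $a=0$. As $\delta\to0$ we obtain
\begin{equation}\label{prod}
(\cL_{n+k-1}\cdots\cL_n1)(0)=2^kq_k\lambda_n\cdots\lambda_{n+k-1}+o(1)=2^kq_k\frac{\lambda_{n+k}}{\lambda_n}+o(1),
\end{equation}
where the last step uses \eqref{ids}. The same computation with each kernel replaced by its modulus shows that this product of operators has norm at most $4\cdot2^k$ for small $\delta$.

Take $k=9$ and fix a small $\delta$. By \eqref{rn} and \eqref{zrec},
\[
e_{n+9}\le5\cdot2^{-9}e_n+C|\gamma_n| .
\]
So $(n+9,y)$ is again $\delta$-regular, and we can repeat the argument as long as $y$ stays in the sets $K_n$. By Lemma \ref{rigid} and compactness, $K$ is covered by finitely many open sets, on each of which $(n,y)$ is $\delta$-regular for one fixed $n$. These sets also cover $K_n$ for large $n$. Since $5\cdot2^{-9}<0.6^9$, we conclude that $e_n=O(0.6^n)$ uniformly on $K_n$. This proves \eqref{La}, and it shows that $e_n^{3/2}=o(\gamma_n)$.

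\emph{The correction.} By \eqref{zrec}, $\|\zeta_{n+9,3}\|\le4^{-8}\|\zeta_{n,3}\|+C|\gamma_n|$. Hence $\|\zeta_{n,3}\|=O(\gamma_n)$. Unfold \eqref{zrec} a fixed number $l$ of times, and use \eqref{rn}, \eqref{prod} and $\gamma_{n-k}\sim2^k\gamma_n$. The kernels decay exponentially, so the values of the remainders outside the range in \eqref{rn} are negligible. We get
\[
\zeta_{n,3}(0)=\beta_n^3\gamma_n\lambda_n\Bigl(\sum_{0\le k<l}\frac{q_k}{2^k\lambda_{n-k}}+O(2^{-l})+o(1)\Bigr).
\]
Since $l$ is arbitrary, \eqref{zb} gives \eqref{Lb}.

Finally, \eqref{ids} implies $\beta_n-\beta_{n-1}=-i2^{-n}\beta_n'/\beta_n$. Differentiate this identity and use $\beta_n''=O(2^n/n)$ and $\beta_n'=O(2^ne_n)=O(1.2^n)$. This gives the first estimate in \eqref{Lc}. The second follows by summation, and the third from the identity itself.
\end{proof}

\begin{lem}\label{height}
There are $n_1$ and $c_1>0$ such that the following holds for $n\ge n_1$.

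(a) There is a function $F\le0$ on $K_{n_1}$, independent of $n$, such that on $K_n$
\[
F=2^{-n}\log|\lambda_n|+O(4^{-n}\log n)=O(2^{-n}).
\]
Hence $\log|\lambda_j|=O(2^{j-n}+2^{-j}\log j)$ on $K_n$ for $n_1\le j\le n$.

(b) Let $y\in K_n\cap[0,1]$ and $|\lambda_n(y)|\ge1/2$. Put $\ell_n=c_1(2^n\log n)^{-1/2}$. Then $[y-\ell_n,y+\ell_n]\subset K_n$, and
\[
\bigl|u_n(y+v)-u_n(y)+i2^nv\,\Re\beta_n(y)\bigr|\le1/2\qquad(|v|\le\ell_n).
\]
\end{lem}

\begin{proof}
(a) Let $F_n=2^{-n}\log|\lambda_n|$. By \eqref{ids} and \eqref{Lc}, $F_n-F_{n-1}=O(4^{-n}\log n)$ on $K_n$. Set $F=\lim F_n=0$ on $K$, and $F=F_n$ on $K_n\setminus K_{n+1}$. On the latter set $|\lambda_n|<1$, since otherwise \eqref{step} would give $|\varphi_{n+1}(0)|\ge4c_0-o(1)>b_*$. The assertions follow.

(b) As long as the segment from $y$ to $y+v$ lies in $K_n$,
\[
u_n(y+v)=u_n(y)-i2^n\beta_n(y)v+O(2^nv^2\log n).
\]
The error is at most $1/4$ for $|v|\le\ell=c(2^n\log n)^{-1/2}$ with a suitable $c$. The segment cannot leave $K_n$ before $\Re u_n$ has dropped by more than $1/2$, because $|\varphi_{n,y}(0)|\ge2c_0-o(1)$ and $b_*<c_0/2$. So it extends to length $\ell$ in the direction in which $v\Im\beta_n(y)\ge0$. Since $\Re u_n\le\log C_0$, we get $2^n\ell|\Im\beta_n(y)|\le C$. Now choose $c_1\le c$ so small that $2^n\ell_n|\Im\beta_n(y)|\le1/4$.
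\end{proof}

Under the assumptions of (b), \eqref{ids} and \eqref{Lc} also give
\begin{equation}\label{phase}
\lambda_n(y+v)=\lambda_n(y)\exp\bigl(-i2^n\beta_n(y)v+o(1)\bigr)\qquad\text{for }v=O(2^{-n}).
\end{equation}

We can now estimate the measure of $K_n$. Fix $\eps\in(0,1/10)$ and put
\[
S=K_n\cap[0,1],\qquad m_0=\lceil\eps n\rceil,\qquad m_1=\lfloor(1/2-\eps)n\rfloor .
\]
For $y\in S$ let
\[
B(y)=\{j\in\mathbb Z:S\cap(y+2^{-j-1},y+2^{-j}]\ne\emptyset\}.
\]
By \eqref{ids}, the value of $\lambda_m$ nearly determines $\lambda_{m-1}$ up to sign. The next lemma says that the sign is determined too if $y$ has neighbours in $S$ at enough scales. This is the step modelled on \citet{gs}.

\begin{lem}\label{past}
Let $L$ be a sufficiently large fixed integer, let $\vartheta=2^{-180L}$, and let $n$ be large. Suppose that $m_0\le m\le m_1$, that $y,\tilde y\in S$ and that $|y-\tilde y|\le2^{-m_0}$. Suppose also that both $B(y)$ and $B(\tilde y)$ meet every run of $L$ consecutive integers in $[m,m+12L]$. Then
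\[
|\lambda_m(y)-\lambda_m(\tilde y)|\le\vartheta\quad\Longrightarrow\quad|\lambda_{m-1}(y)-\lambda_{m-1}(\tilde y)|\le\vartheta .
\]
\end{lem}

\begin{proof}
Suppose that this fails along a sequence $n\to\infty$. The $O$-constants below do not depend on $L$.

By Lemma \ref{height}, the segment between $y$ and $\tilde y$ lies in $K_{m_0}$. So by \eqref{La} and \eqref{Lc} we may assume that $\beta_m(y)$ and $\beta_m(\tilde y)$ have a common limit $\beta\in[c_0,C_0]$. We may also assume that $1/\lambda_{m-l}(y)\to\mu_l$ and $1/\lambda_{m-l}(\tilde y)\to\tilde\mu_l$ for each $l\in\mathbb Z$. These limits have modulus one, and $\mu_{l-1}=\mu_l^2$, $\tilde\mu_{l-1}=\tilde\mu_l^2$.

Let $d_l=\mu_l-\tilde\mu_l$. Then $|d_0|\le\vartheta\le|d_1|$ and $d_0=d_1(\mu_1+\tilde\mu_1)$, so $|\mu_1+\tilde\mu_1|\le1$. Therefore
\begin{equation}\label{dl}
|d_1|\ge\sqrt3,\qquad|d_l|\le2^{-l}\vartheta\quad(l\le0).
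\end{equation}

\emph{The local shape of $F$.} Put $A=60L$, $N=\lfloor3m/2\rfloor$ and $G_j=2^{-j}\Re u_j$. By Lemma \ref{height}, the interval $[y,y+2^{-m}]$ lies in $K_N$. On this interval, that lemma and \eqref{ids} give
\[
F=G_{m+A}-\sum_{j=m+A+1}^N2^{-j}\log|4\beta_j|-2^{-N}\log|4\beta_N|+O(8^{-m}\log m).
\]
By \eqref{Lb} and \eqref{Lc}, for $m\le j\le N$ the function $\beta_j'/\beta_j$ is constant there up to $O((j-m+1)/m)$. So $\log|4\beta_j|$ is affine up to $O(2^{-m}(j-m+1)/m)$. Summing, we see that $F-G_{m+A}$ is affine up to $O(A2^{-A}4^{-m}/m)$.

Next, $G_{m+A}'''=\Im\beta_{m+A}''$. By \eqref{Lb} and \eqref{phase}, uniformly for $0\le v\le1$,
\[
\frac{d^3}{dv^3}\,m4^mG_{m+A}(y+2^{-m}v)\longrightarrow-\frac{\beta^2}4\Re\sum_{l\ge-A}2^{-l}q_{l+A}\,\mu_le^{i2^{-l}\beta v}.
\]
The same statements hold for $\tilde y$. Subtract the two limits. By \eqref{dl}, the terms with $l\le0$ contribute $O(4^A\vartheta)=O(2^{-A})$. In the other terms we may replace $q_{l+A}$ by $q_\infty$ at a cost $O(2^{-A})$. It follows that on $[0,1]$ the function
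\[
\Delta(v)=m4^m\bigl(F(y+2^{-m}v)-F(\tilde y+2^{-m}v)\bigr)
\]
has the form
\begin{equation}\label{Delta}
\Delta=H+(\text{a polynomial of degree at most }2)+O(A2^{-A}),
\end{equation}
where
\[
H'''(v)=-\frac{q_\infty\beta^2}4\Re\sum_{l\ge1}2^{-l}d_le^{i2^{-l}\beta v}.
\]

\emph{A derivative of constant sign.} We have
\[
H^{(4)}(0)=\frac{q_\infty\beta^3}4\Im\sum_{l\ge1}4^{-l}d_l,\qquad H^{(5)}(0)=\frac{q_\infty\beta^4}4\Re\sum_{l\ge1}8^{-l}d_l .
\]
The terms with $l\ge2$ contribute at most $1/6$ and $1/28$ to these two sums. By \eqref{dl}, $|\Im d_1|>1$ or $|\Re d_1|>1$. Also $H^{(5)}$ and $H^{(6)}$ are $O(1)$. So, after exchanging $y$ and $\tilde y$ if necessary, there are $k\in\{4,5\}$ and $\delta>0$, with $\delta$ independent of $L$, such that $H^{(k)}\ge\delta$ on $[0,\delta]$.

\emph{The contradiction.} By Lemma \ref{height}(a), $\Delta(v)\ge-o(1)$ if $y+2^{-m}v\in S$, and $\Delta(v)\le o(1)$ if $\tilde y+2^{-m}v\in S$. By hypothesis, for each $j=1,\dots,k+1$ the interval $(2^{-2jL},2^{-(2j-1)L}]$ contains points of both kinds. Choose $v_j$ in it of the second kind for odd $j$, and of the first kind for even $j$.

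The points $v_j$ lie in $[0,\delta]$ and are $2^{-11L}$-separated. In the $k$th divided difference at these points, the coefficient of $\Delta(v_j)$ has sign $(-1)^{j-1}$ and modulus at most $2^{55L}$. So the divided difference of $\Delta$ is at most $o(1)$, while that of $H$ is at least $\delta/k!$. Now \eqref{Delta} gives $\delta=O(L2^{-5L})$, which is false for large $L$.
\end{proof}

\begin{prop}\label{meas}
The Lebesgue measure of $K_n\cap[0,1]$ is at most $2^{-n/2+o(n)}$.
\end{prop}

\begin{proof}
Fix an integer $R\ge380/\eps$ and a large integer $L_0$. A \emph{gap} of $y\in S$ is a maximal run of consecutive integers in $[m_0,m_1]\setminus B(y)$. Let $\nu_L(y)$ be the number of gaps of length at least $L$.

The sum of $L\nu_L(y)$ over $L=L_0,2L_0,\dots,2^{R-1}L_0$ is at most twice the total length of the gaps, hence at most $n$. Choose one of these $L$ with $L\nu_L(y)\le n/R$, and call the gaps of length at least $L$ \emph{long}. The \emph{type} of $y$ consists of this $L$ and the list of long gaps. For large $L_0$ and $n$, the number of types is at most
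\[
R\sum_{\nu\le n/L_0}\binom n\nu^2\le2^{\eps n}.
\]

Fix a type. Let $\mathcal N(j)$ be the least number of closed intervals of length $2^{-j}$ that cover the points of this type. Then $\mathcal N(m_0)\le2^{m_0}$ and $\mathcal N(j+1)\le2\mathcal N(j)$.

If $[j,j']$ is a long gap, then two points of this type within distance $2^{-j}$ are within distance $2^{-j'-1}$. Hence $\mathcal N(j'+1)\le\mathcal N(j)$.

Now let $[j,j']$ be a maximal run in $[m_0,m_1]$ outside the long gaps. We claim that
\[
\mathcal N(j'+1)\le2^{380L}\mathcal N(j).
\]
We may assume that $j''=j'-12L>j$. Divide the points into $O(\vartheta^{-2})$ classes, on each of which $\lambda_{j''}$ varies by at most $\vartheta$. Let $y,\tilde y$ belong to one class, with $|y-\tilde y|\le2^{-j}/C_0$. Repeated use of Lemma \ref{past} gives $|\lambda_m(y)-\lambda_m(\tilde y)|\le\vartheta$ for all $m\in[j,j'']$.

If $|y-\tilde y|>2^{-j''}$, then one of these $m$ satisfies $1/2<C_02^m|y-\tilde y|\le1$. For this $m$, \eqref{phase} gives $|\lambda_m(y)-\lambda_m(\tilde y)|\ge c_0/(4C_0)>\vartheta$, a contradiction. So $|y-\tilde y|\le2^{-j''}$. Thus $\mathcal N(j'')=O(\vartheta^{-2}\mathcal N(j))$, and the claim follows.

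There are at most $\nu_L+1$ such runs, so
\[
\mathcal N(m_1+1)\le2^{m_0+380L(\nu_L+1)}=O(2^{2\eps n}).
\]
Summing over the types, we find that $S$ has measure $O(2^{-n/2+4\eps n})$.
\end{proof}

The last lemma gives the upper bound for the rate.

\begin{lem}\label{upper}
Let $W=\pi/\log2$. Then $\eta_*<\pi-W/2$.
\end{lem}

\begin{proof}
\citet[Lemma 5.1]{jan} proved that $\E e^{-uY}\le\exp(\kappa u\log u+Cu+1)$ for $u>0$, where $\kappa=2-1/\log2$. In the first quadrant we have $|e^{2it\log t}|\le u^{-2u}$ with $u=\Im t$, so $g$ is bounded there. For $\Re s>0>\Im s$ we may therefore rotate the path of integration and obtain
\[
\psi(s)=i\int_0^\infty u^{-2u}\,\E e^{-uY}\,e^{-i(s+\pi)u}\,du .
\]
Both sides are entire. Hence $|\psi|$ is symmetric about the line $\Re s=-\pi$.

Suppose that $\eta_*\ge\pi-W/2$. By this symmetry, \eqref{low} and Lemma \ref{left}, we have $\Psi=O(1+2^y)$ on both edges of the strip $-W<x<0$. The map $\omega=2^{-i(z+W/2)}$ takes this strip onto $\Re\omega>0$. By \eqref{low} and Lemma \ref{left}, \eqref{PL} applies to $G(\omega)=\Psi(z)/(1+\omega)$. Let $\alpha$ be the resulting number.

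If $\alpha\le0$, then every limit function $\Phi_0$ is bounded in the plane. It is then constant, and zero by \eqref{apr}. This contradicts $K\ne\emptyset$.

So $\alpha>0$. By Proposition \ref{meas} there is $y\in[0,1]\setminus K$. By Lemma \ref{sets} and \eqref{low}, the values $\Psi(i(y+n))$, $n\in\mathbb Z$, are bounded. By \eqref{der}, $\Psi$ is then uniformly bounded on discs of a fixed radius around these points. Hence there is a closed disc $D$ in $\Re\omega>0$ such that the bounded function $G(\omega)e^{-\alpha\omega}$ is $O(e^{-c2^n})$ on $2^nD$. By the two-constants theorem, a bound of the same form holds on $[2^n,2^{n+1}]$. This contradicts the definition of $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The bounds for $\eta_*$ are Lemmas \ref{crit} and \ref{upper}. Since $|f|$ is even, we consider only $t>0$. Put
\[
h(t)=g(t)e^{\eta_*t},\qquad J(\delta)=\int_{-\infty}^\infty|\Psi(\delta+iy)|^2dy\qquad(0<\delta\le1).
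\]

(i) By \eqref{apr}, Lemma \ref{sets} and Proposition \ref{meas}, uniformly in $\delta$,
\[
\int_n^{n+1}|\Psi(\delta+iy)|^2dy\le C+C\sum_{j=n_0}^n4^j\operatorname{meas}(K_j\cap[0,1])\le2^{3n/2+o(n)}.
\]
We use this when $2^n\le\delta^{-1-\eps}$. Larger $n$ contribute $O(1)$ in total by Proposition \ref{right}, and the range $y\le n_0$ contributes $O(1)$ by \eqref{low}. As $\eps$ is arbitrary,
\begin{equation}\label{J}
J(\delta)\le\delta^{-3/2-o(1)}\qquad(\delta\to0).
\end{equation}
The Laplace transform of $tg(t)$ is $\psi(s-i)^2$. By Lemma \ref{tail}, we can move the line of integration in the inversion formula to $\Re s=-\eta_*+1/t$. This gives $t|h(t)|\le\frac e{2\pi}J(1/t)$, and (i) follows from \eqref{J}.

(ii) Take $y\in K\cap[0,1]$. By Proposition \ref{lin} and Lemma \ref{height}(a), $\beta_n(y)$ tends to a limit $\beta>0$ and $|\lambda_n(y)|\to1$. Let $\tau_n=2^n\Re\beta_n(y)$. Let $k$ be a smooth probability density supported in $[-1,1]$, and put $\hat k(\xi)=\int k(v)e^{-iv\xi}dv$.

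By (i), $\Psi$ is the Laplace transform of $h$ in $x>0$. Applying Fubini's theorem and letting $x\to0$, we get
\[
\int_{-1}^1k(v)e^{i\tau_n\ell_nv}\,\Psi\bigl(i(n+y+\ell_nv)\bigr)\,dv=\int_0^\infty h(t)e^{-i(n+y)t}\,\hat k\bigl(\ell_n(t-\tau_n)\bigr)\,dt .
\]
By Lemma \ref{height}(b), the left side has modulus at least $c2^n$. Let $I_n=\{t:|t-\tau_n|\le\tau_n^{2/3}\}$. The function $\hat k$ decays faster than any power and $h$ grows at most polynomially, so the complement of $I_n$ contributes $O(1)$ to the right side. Thus, for large $n$,
\begin{equation}\label{test}
\int_{I_n}|h(t)|\,\bigl|\hat k(\ell_n(t-\tau_n))\bigr|\,dt\ge c2^n .
\end{equation}
It follows that some $t_n\in I_n$ satisfies $|h(t_n)|\ge c2^n\ell_n$. Since $t_n\sim\beta2^n$, we have $2^n\ell_n\asymp\sqrt{t_n/\log\log t_n}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dens}]
By Theorem \ref{main}(i), the integral $p(z)=\frac1{2\pi}\int f(t)e^{-izt}dt$ defines an analytic function in $|\Im z|<\eta_*$. Let $|y|=\eta_*-\delta$. By Plancherel's theorem,
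\[
\int_{-\infty}^\infty|p(x+iy)|^2dx=\frac1{2\pi}\int_0^\infty|h(t)|^2e^{-2\delta t}dt+O(1)=\frac{J(\delta)}{4\pi^2}+O(1).
\]
The upper bound is therefore \eqref{J}. For the lower bound, \eqref{test} and the Cauchy--Schwarz inequality give $\int_{I_n}|h|^2\ge c4^n\ell_n$. We use this with $2^n\asymp1/\delta$.
\end{proof}

\begin{cor}
For every $\eps>0$ we have $|f(t)|\le t^{1/4+\eps}e^{-\eta_*t}$ for all $t>0$ outside a set of density zero. In particular, there are no constants $a,\eta$ such that $|f(t)|\asymp t^ae^{-\eta t}$ as $t\to\infty$.
\end{cor}

\begin{proof}
By \eqref{J} and Plancherel's theorem, $\int_0^T|h|^2\le T^{3/2+o(1)}$. Chebyshev's inequality gives the first assertion. If $|f(t)|\asymp t^ae^{-\eta t}$, then Theorem \ref{main} forces $\eta=\eta_*$ and $a=1/2$, which contradicts the first assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Boas(1954)]{boas}
R.~P. Boas. \emph{Entire Functions}. Academic Press, New York, 1954.

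\bibitem[Cramer(1996)]{cra}
M.~Cramer. A note concerning the limit distribution of the quicksort algorithm. \emph{RAIRO Inform. Th\'eor. Appl.}, 30:195--207, 1996.

\bibitem[Fill and Hung(2019)]{fh}
J.~A. Fill and W.-C. Hung. On the tails of the limiting QuickSort density. \emph{Electron. Commun. Probab.}, 24, no.~7, 2019.

\bibitem[Fill and Janson(2000)]{fj}
J.~A. Fill and S.~Janson. Smoothness and decay properties of the limiting Quicksort density function. In \emph{Mathematics and Computer Science}, Birkh\"auser, 2000. arXiv:math/0005235.

\bibitem[Gao and Shen(2022)]{gs}
R.~Gao and W.~Shen. Low complexity of optimizing measures over an expanding circle map. arXiv:2206.05467, 2022.

\bibitem[Hennequin(1989)]{hen}
P.~Hennequin. Combinatorial analysis of quicksort algorithm. \emph{RAIRO Inform. Th\'eor. Appl.}, 23:317--333, 1989.

\bibitem[Janson(2015)]{jan}
S.~Janson. On the tails of the limiting Quicksort distribution. \emph{Electron. Commun. Probab.}, 20, no.~81, 2015.

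\bibitem[Knessl and Szpankowski(1999)]{ks}
C.~Knessl and W.~Szpankowski. Quicksort algorithm again revisited. \emph{Discrete Math. Theor. Comput. Sci.}, 3:43--64, 1999.

\bibitem[R\'egnier(1989)]{reg}
M.~R\'egnier. A limiting distribution for quicksort. \emph{RAIRO Inform. Th\'eor. Appl.}, 23:335--343, 1989.

\bibitem[R\"osler(1991)]{ros}
U.~R\"osler. A limit theorem for ``Quicksort''. \emph{RAIRO Inform. Th\'eor. Appl.}, 25:85--100, 1991.

\bibitem[Tan and Hadjicostas(1995)]{tan}
K.~H. Tan and P.~Hadjicostas. Some properties of a limiting distribution in Quicksort. \emph{Statist. Probab. Lett.}, 25:87--94, 1995.

\bibitem[Zacharovas(2016)]{zac}
V.~Zacharovas. On the exponential decay of the characteristic function of the quicksort distribution. arXiv:1605.04018, 2016.

\end{thebibliography}

\end{document}
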